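\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\SF}{\mathcal{SF}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}

\title{Universality of size-$k$ positive semidefinite matrix factorizations}
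\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which topological spaces arise as the space of size-$k$ positive semidefinite (psd) factorizations, modulo $\GL(k)$, of a matrix of rank $\binom{k+1}{2}$. Every compact semialgebraic set of dimension $d$ arises from a matrix with positive integer entries, for every $k\ge 32d+35$. Deciding whether a matrix of rank $\binom{k+1}{2}$ has psd rank $k$ is $\exists\R$-complete, which answers a question of Gouveia, Robinson and Thomas. Deciding whether a given factorization is unique, or locally unique, is $\forall\R$-complete. We also show that $k=2$ is the last size for which infinitesimal, local and global rigidity agree on positive matrices.
\end{abstract}

\section{Introduction}

Write $\Sym^k$ for the space of real symmetric $k\times k$ matrices, with inner product $\langle A,B\rangle=\tr(AB)$, and $\Sym^k_+$ for its cone of positive semidefinite (psd) matrices. A size-$k$ psd factorization of $M\in\R_+^{p\times q}$ is a tuple $(A_1,\dots,A_p,B_1,\dots,B_q)$ in $\Sym^k_+$ with $M_{ij}=\langle A_i,B_j\rangle$. The least possible size is the psd rank of $M$. Throughout,
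\[
N=\binom{k+1}{2}=\dim \Sym^k .
\]
A matrix of rank $N$ has psd rank at least $k$. This article is about the set $\M^{p\times q}_{N,k}$ of $p\times q$ matrices of rank $N$ that attain this bound.

Let $\SF(M)$ be the space of size-$k$ psd factorizations of $M$. A matrix $S\in\GL(k)$ acts on it by $A_i\mapsto S^TA_iS$ and $B_j\mapsto S^{-1}B_jS^{-T}$. A factorization is \emph{globally rigid}, or \emph{unique}, if its orbit is all of $\SF(M)$. It is \emph{locally rigid} if its orbit is an isolated point of $\SF(M)/\GL(k)$. Psd factorizations encode spectrahedral lifts of convex sets \cite{GPT13} and quantum protocols that generate a given correlation \cite{JSWZ13}. The quotient $\SF(M)/\GL(k)$ records how far the matrix determines such a model.

The case $k=2$ is well understood. Psd rank two can be tested by semidefinite programming, and $\SF(M)/\GL(2)$ is connected \cite{FGP15}. The boundary of $\M_{3,2}^{p\times q}$ was found in \cite{KRR18}, and a semialgebraic description of this set in \cite{KMO26}. Dawson, Ho\c{s}ten, Kubjas and Mets\"alampi \cite{DHKM24} developed a rigidity theory for psd factorizations. For positive matrices in $\M_{3,2}^{p\times q}$ they proved that infinitesimal, local and global rigidity are equivalent, and they characterized uniqueness by sign conditions on three row factors and three column factors.

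Much less is known for larger $k$. Gouveia, Robinson and Thomas \cite[Section 4]{GRT15} introduced the problem MIN PSD RANK: does a given matrix of rank $N$ have psd rank $k$? They gave a polynomial time algorithm for fixed $k$. They left open whether the problem is NP-hard, as its counterpart for nonnegative rank is \cite{Vav09}. Shitov \cite{Shi17} proved that psd rank is $\exists\R$-complete when no condition is put on the rank. Colbrook and Stepaniants \cite[Section 12]{CS26} recently showed that $\SF(M)/\GL(k)$ can be disconnected for every $k\ge3$, answering a question from \cite{FGP15}.

Our main result says that there is no restriction at all on the topology of this quotient, beyond its being compact and semialgebraic.

\begin{theorem}\label{thm:main}
Let $X$ be a nonempty compact semialgebraic set of dimension $d$, and let $k\ge 32d+35$. There is a matrix $M$ with positive integer entries, of rank $\binom{k+1}{2}$ and psd rank $k$, such that $\SF(M)/\GL(k)$ is homeomorphic to $X$.
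\end{theorem}

The size depends only on the dimension of $X$. For instance, all finite graphs occur for $k=67$ and all closed surfaces for $k=99$. An effective version, Theorem~\ref{thm:quadratic}, also prescribes the infinitesimal motions. It settles the complexity of both existence and uniqueness. Recall that $\exists\R$ consists of the problems that reduce in polynomial time to the existential theory of the reals, and $\forall\R$ consists of their complements. These classes contain NP and coNP, respectively.

\begin{theorem}\label{thm:complexity}
Consider matrices $M$ with positive integer entries and rank $\binom{k+1}{2}$, where $k$ is part of the input.
\begin{enumerate}
\item Deciding whether $M$ has psd rank $k$ is $\exists\R$-complete.
\item Deciding whether a given rational size-$k$ psd factorization of $M$ is locally rigid is $\forall\R$-complete.
\item Deciding whether it is globally rigid is $\forall\R$-complete, even if it is known to be $1$-infinitesimally rigid.
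\end{enumerate}
All three problems remain hard when the numbers in the input are written in unary.
\end{theorem}

The equivalence of the notions of rigidity breaks down already at $k=3$ (Theorem~\ref{thm:separation}). For $k\ge11$ uniqueness is not witnessed by submatrices of bounded size (Corollary~\ref{cor:witness}). Along the way we confirm two conjectures from \cite{DHKM24}, on trivial motions (Corollary~\ref{cor:trivial}) and on interior points (Lemma~\ref{lem:interior}).

Theorem~\ref{thm:main} belongs to the line of universality theorems for point configurations \cite{Mne88}, linkages \cite{KM02} and nonnegative factorizations \cite{Shi16}. Local and global rigidity of linkages are known to be $\forall\R$-complete \cite{Sch13,ADD16}. Shitov's constructions \cite{Shi16,Shi17} control factorizations through patterns of zero entries, and they leave the rank unconstrained. Our matrices have no zeros and the largest possible rank, so we use rigidity theory in place of zero patterns.

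The proof has two steps. First we build a finite family of psd matrices, the \emph{frame}, which is rigid except that it allows a linear change $T\in\GL(r)$ of $r$ chosen off-diagonal entries. We prove this at the infinitesimal level, then locally, then globally. Second, we add one row or column to $M$ for each linear inequality that we wish to impose on a row of $T$ or on a column of $T^{-1}$. This leaves $k$ unchanged, and matrix inversion supplies all the nonlinearity we need.

The paper is organized as follows. Section~\ref{sec:prelim} describes factorizations and their infinitesimal motions by linear maps of $\Sym^k$. Section~\ref{sec:frame} constructs the frame. Section~\ref{sec:universality} carries out the second step and proves Theorem~\ref{thm:main}. Section~\ref{sec:consequences} proves Theorem~\ref{thm:complexity} and treats rigidity for fixed $k$ and the boundary of $\M^{p\times q}_{N,k}$.

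\section{Psd factorizations and their infinitesimal motions}\label{sec:prelim}

This section collects the notation and the elementary facts used later. From now on $k\ge3$.

The symbol $\|\cdot\|$ denotes the Euclidean norm on vectors and on $\Sym^k$, and the operator norm on linear maps and on all other matrices. We write $f=O^*(g)$ if $\|f\|\le k^c g$ for an absolute constant $c$. The small parameters $\gamma,\delta,\varepsilon,\lambda$ below have the form $k^{-c}$, with absolute integer exponents chosen in this order. These polynomial bounds matter only for the complexity statements.

\subsection{Feasible maps}

For an invertible linear map $\Phi$ of $\Sym^k$, let $\Phi^{-*}$ be the inverse of its adjoint. For $k\times k$ matrices $S$ and $G$ put
\[
C_S(X)=S^TXS,\qquad \ell_G(X)=G^TX+XG .
\]
Note that $\ell_G^*=\ell_{G^T}$, and that $w^T\ell_G(X)w=0$ whenever $Xw=0$.

Let $\A=(A_1,\dots,A_p)$ and $\B=(B_1,\dots,B_q)$ be families that span $\Sym^k$. Their members need not be psd. The matrix $M(\A,\B)=(\langle A_i,B_j\rangle)_{ij}$ has rank $N$.

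\begin{definition}
An invertible linear map $\Phi$ of $\Sym^k$ is \emph{feasible} for $(\A,\B)$ if $\Phi(A_i)\succeq0$ and $\Phi^{-*}(B_j)\succeq0$ for all $i,j$.
\end{definition}

The following description is standard; compare \cite[Section 4]{GRT15}.

\begin{lemma}\label{lem:feasible}
Let $M=M(\A,\B)$. The map $\Phi\mapsto(\Phi(A_i),\Phi^{-*}(B_j))_{i,j}$ is a homeomorphism from the set of feasible maps onto $\SF(M)$. The action of $S\in\GL(k)$ corresponds to $\Phi\mapsto C_S\Phi$.
\end{lemma}

\begin{proof}
A size-$k$ psd factorization of $M$ is a rank factorization through $\Sym^k$. Two rank factorizations differ by a unique invertible linear map, which gives the bijection. For fixed $X$, the matrix $\Phi(X)$ is a fixed linear combination of the factors $\Phi(A_i)$, so the inverse is continuous. The last claim follows from $C_S^{-*}(X)=S^{-1}XS^{-T}$.
\end{proof}

\begin{lemma}\label{lem:positive}
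If $A,B\in\Sym^k_+$ have corank at most one, then $\langle A,B\rangle>0$.
\end{lemma}

\begin{proof}
Psd matrices with zero inner product have orthogonal ranges, and $2(k-1)>k$.
\end{proof}

\subsection{$1$-Infinitesimal motions}

Let $(A_i,B_j)$ be a size-$k$ psd factorization of a matrix of rank $N$. The solutions of $\langle\dot A_i,B_j\rangle+\langle A_i,\dot B_j\rangle=0$ are given by $\dot A_i=D(A_i)$ and $\dot B_j=-D^*(B_j)$, where $D$ is a linear map of $\Sym^k$. We use the following notions from \cite[Section 2]{DHKM24}.

\begin{definition}
The map $D$ is a \emph{$1$-infinitesimal motion} if, for each principal minor of each $A_i+t\dot A_i$ and $B_j+t\dot B_j$, the first order Taylor polynomial in $t$ is nonnegative for small $t\ge0$. It is \emph{$1$-trivial} if it is a $1$-infinitesimal motion of every size-$k$ psd factorization of every matrix in $\M^{p\times q}_{N,k}$. A factorization is \emph{$1$-infinitesimally rigid} if all its $1$-infinitesimal motions are $1$-trivial.
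\end{definition}

\begin{lemma}\label{lem:corank}
A positive definite factor imposes no condition on a $1$-infinitesimal motion $D$. A factor $A_i$ with kernel $\R w$ imposes exactly the condition $w^TD(A_i)w\ge0$. A factor $B_j$ with kernel $\R w$ imposes exactly the condition $w^TD^*(B_j)w\le0$.
\end{lemma}

\begin{proof}
Only minors that vanish at $t=0$ matter. Let $A\succeq0$ have kernel $\R w$. A principal submatrix $A_J$ is singular if and only if $\supp(w)\subseteq J$. In that case its adjugate is a positive multiple of $w_Jw_J^T$. Hence the linear coefficient of $\det(A_J+t\dot A_J)$ is a positive multiple of $w^T\dot Aw$.
\end{proof}

\section{A frame with prescribed flexibility}\label{sec:frame}

In this section we construct the frame and find all its feasible maps (Proposition~\ref{prop:frame}). The three subsections contain the infinitesimal, the local and the global part of the argument.

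Fix $r\ge0$ with $2r+1\le k$. We index the coordinates of $\R^k$ by $0,\dots,k-1$, and we put $E_i=e_ie_i^T$ and $F_{ij}=e_ie_j^T+e_je_i^T$ for $i\ne j$. The pairs $\{2s-1,2s\}$ with $1\le s\le r$ are called \emph{free}, and we abbreviate $F_s=F_{2s-1,2s}$. Let $\Gamma$ be the complete graph on $\{0,\dots,k-1\}$ with the free pairs removed. There is an orthogonal decomposition $\Sym^k=\E\oplus\V$, where
\[
\E=\operatorname{span}\{F_1,\dots,F_r\},\qquad
\V=\operatorname{span}\bigl(\{E_i\}\cup\{F_{ij}: ij\text{ is an edge of }\Gamma\}\bigr).
\]
For an $r\times r$ matrix $L$, let $D_L$ be the linear map that vanishes on $\V$ and sends $F_t$ to $\sum_sL_{st}F_s$. For $T\in\GL(r)$ put $\Phi_T=\id+D_{T-I}$. Thus $\Phi_T$ fixes $\V$ pointwise and acts as $T$ on $\E$. We have $D_L^*=D_{L^T}$, $\Phi_T^{-*}=\Phi_{T^{-T}}$ and $\|D_L\|=\|L\|$.

The matrix $T$ can be read off from $\Phi=C_S\Phi_T$ by the formula
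\begin{equation}\label{eq:invariant}
T_{st}=\tr\bigl(\Phi(F_t)\,\Phi^{-*}(F_{0,2s-1})\,\Phi(F_{0,2s})\,\Phi^{-*}(I)\bigr).
\end{equation}
Indeed, $S$ cancels in the trace, and $F_{0i}F_{0j}=e_ie_j^T$ for distinct nonzero $i,j$.

\subsection{Infinitesimal rigidity of the frame}

Let $\Lambda$ be the set of vectors in $\{0,\pm1,\pm2\}^k$ whose support is a vertex or an edge of $\Gamma$. Let $\Omega$ be the set of pairs $(v,w)$ such that $v\in\Lambda$, the vector $w\in\{0,\pm1,\pm2\}^k$ has between one and four nonzero entries, $\supp(w)$ is not a free pair, and $v^Tw=0$.

We associate with each linear map $D$ of $\Sym^k$ a map $\pi(D)$ as follows. The matrix $\ell_G(E_i)$ depends only on row $i$ of $G$, and it can be any symmetric matrix supported in row and column $i$. So there is a unique $G$ with $(D-\ell_G)(E_i)e_i=0$ for all $i$. Let $\Pi$ be the orthogonal projection onto $\E$, define $L$ by $D_L=\Pi(D-\ell_G)\Pi$, and set
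\[
\pi(D)=\ell_G+D_L .
\]
Both $G$ and $L$ are $O^*(\|D\|)$.

\begin{lemma}\label{lem:linear}
Let $\sigma\ge0$, and suppose that
\begin{equation}\label{eq:rankone}
w^TD(vv^T)w\ge-\sigma,\qquad w^TD^*(vv^T)w\le\sigma\qquad\text{for all }(v,w)\in\Omega .
\end{equation}
Then $D-\pi(D)=O^*(\sigma)$.
\end{lemma}

\begin{proof}
Subtracting $\ell_G$ does not affect \eqref{eq:rankone}. So we may assume that row and column $i$ of $D(E_i)$ vanish for all $i$. If $v,w\in\Lambda$ are orthogonal, then both $(v,w)$ and $(w,v)$ lie in $\Omega$. Since $w^TD(vv^T)w=v^TD^*(ww^T)v$, we get
\begin{equation}\label{eq:twosided}
|w^TD(vv^T)w|\le\sigma\qquad\text{for orthogonal } v,w\in\Lambda .
\end{equation}

We first show that $D|_\V=O^*(\sigma)$. Fix an edge $ij$ of $\Gamma$. For $\alpha,\beta\in\{\pm1,\pm2\}$ put
\[
v=\alpha e_i+\beta e_j,\qquad u=\beta e_i-\alpha e_j,\qquad Y=D(vv^T).
\]
Let $l,m$ range over the indices other than $i,j$. By \eqref{eq:twosided}, $u^TYu$ and $Y_{ll}$ are $O^*(\sigma)$. Taking $w=u\pm e_l$ in \eqref{eq:rankone} then gives $u^TYe_l=O^*(\sigma)$. Taking $w=u+e_l\pm e_m$ for $l\neq m$ then gives $Y_{lm}=O^*(\sigma)$.

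The quantities $u^TYu$, $u^TYe_l$, $Y_{ll}$ and $Y_{lm}$ are binary forms of degree at most four in $(\alpha,\beta)$. They are $O^*(\sigma)$ at six pairwise nonproportional points, so their coefficients are $O^*(\sigma)$ by interpolation. Evaluating at $(\alpha,\beta)=(1,0)$ bounds the entries of $D(E_i)$ outside row and column $i$. Every vertex of $\Gamma$ lies on an edge, so $D(E_i)=O^*(\sigma)$ for all $i$.

It follows that $Y=\alpha\beta Z+O^*(\sigma)$, where $Z=D(F_{ij})$. Hence
\[
\beta^2Z_{ii}-2\alpha\beta Z_{ij}+\alpha^2Z_{jj},\qquad \beta Z_{il}-\alpha Z_{jl},\qquad Z_{ll},\qquad Z_{lm}
\]
are $O^*(\sigma)$ at the same six points. So $Z=O^*(\sigma)$, and therefore $D|_\V=O^*(\sigma)$.

The map $-D^*$ also satisfies \eqref{eq:rankone}. By the same argument there is a matrix $H$ with $(D^*-\ell_H)|_\V=O^*(\sigma)$. If $X,X'$ are among the matrices $E_i,F_{ij}$ that span $\V$, then
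\[
2\tr(HX'X)=\langle\ell_H(X),X'\rangle=\langle X,D(X')\rangle+O^*(\sigma)=O^*(\sigma).
\]
Every matrix unit is such a product $X'X$: use $E_iE_i$ on the diagonal, $E_iF_{ij}$ for an edge, and $F_{0i}F_{0j}$ for a free pair. Hence $H=O^*(\sigma)$ and $D^*|_\V=O^*(\sigma)$. The bounds on $D|_\V$ and $D^*|_\V$ together give $D-\Pi D\Pi=O^*(\sigma)$.
\end{proof}

The case $r=\sigma=0$ is close to the characterization of Lyapunov operators in \cite{Dam04}. It proves the conjecture in \cite[Section 2.3]{DHKM24}.

\begin{corollary}\label{cor:trivial}
The $1$-trivial motions are exactly the maps $\ell_G$.
\end{corollary}

\begin{proof}
The motion $\ell_G$ is the derivative at $t=0$ of the action of $I+tG$. Along this path all principal minors are nonnegative for small $t$ of either sign. A minor that vanishes at $t=0$ therefore has derivative zero, so $\ell_G$ is $1$-trivial.

Conversely, let $D$ be $1$-trivial. Every psd matrix of corank one occurs both as a row factor and as a column factor of some matrix in $\M^{p\times q}_{N,k}$. If $v^Tw=0$, then $vv^T$ is a limit of psd matrices with kernel $\R w$. So Lemma~\ref{lem:corank} gives \eqref{eq:rankone} with $\sigma=0$. Now apply Lemma~\ref{lem:linear} with $r=0$.
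\end{proof}

Factors of rank one would produce zero entries in $M$. To avoid this we thicken them inside $\V$. For $(v,w)\in\Omega$ put
\[
Z_w=\sum_{ij\text{ edge of }\Gamma}(w_je_i-w_ie_j)(w_je_i-w_ie_j)^T+\sum_{l\notin\supp(w)}E_l,
\qquad P_{v,w}=vv^T+\gamma Z_w .
\]

\begin{lemma}\label{lem:pins}
The matrix $P_{v,w}$ is psd, lies in $\V$, and has kernel $\R w$. For a suitable $\gamma=k^{-c}$ the following holds for all $\sigma\ge0$. If
\begin{equation}\label{eq:pins}
w^TD(P_{v,w})w\ge-\sigma,\qquad w^TD^*(P_{v,w})w\le\sigma\qquad\text{for all }(v,w)\in\Omega,
\end{equation}
then $D-\pi(D)=O^*(\sigma)$.
\end{lemma}

\begin{proof}
Each summand of $P_{v,w}$ is psd, lies in $\V$, and annihilates $w$. A vector $z\in\ker Z_w$ vanishes off $\supp(w)$, and it satisfies $z_i/w_i=z_j/w_j$ along the edges of $\Gamma$ inside $\supp(w)$. These edges connect $\supp(w)$, because it is not a free pair. So $z\in\R w$.

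Put $\rho=\|D-\pi(D)\|$. Since $Z_w\in\V$ and $Z_ww=0$, we have $w^T\pi(D)(Z_w)w=w^T\pi(D)^*(Z_w)w=0$. Hence \eqref{eq:pins} implies \eqref{eq:rankone} with $\sigma+\gamma k^{c_1}\rho$ in place of $\sigma$. Lemma~\ref{lem:linear} gives $\rho\le k^{c_2}(\sigma+\gamma k^{c_1}\rho)$, where $c_1,c_2$ are absolute integers. Take $\gamma=k^{-c_1-c_2-1}$.
\end{proof}

\subsection{From infinitesimal to local rigidity}

The next lemma is a quantitative form of the principle that infinitesimal rigidity implies local rigidity \cite{AR78,DHKM24}. Here it is applied modulo the larger group formed by the maps $C_S$ on the left and $\Phi_T$ on the right.

\begin{lemma}\label{lem:local}
For a suitable $\delta=k^{-c}$ the following holds. Suppose that $\|\Phi-\id\|\le\delta$, and that $\Phi(P_{v,w})$ and $\Phi^{-*}(P_{v,w})$ are psd for all $(v,w)\in\Omega$. Then $\Phi=C_S\Phi_T$ with $S\in\GL(k)$, $T\in\GL(r)$ and $T-I=O^*(\|\Phi-\id\|)$.
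\end{lemma}

\begin{proof}
Write $\Phi=\id+D$, so that $\Phi^{-*}=\id-D^*+O^*(\|D\|^2)$. Since $P_{v,w}w=0$, the hypothesis gives \eqref{eq:pins} with $\sigma=O^*(\|D\|^2)$. By Lemma~\ref{lem:pins},
\[
D=\ell_G+D_L+O^*(\|D\|^2),\qquad G,L=O^*(\|D\|).
\]
Therefore $\Phi'=C_{I-G}\,\Phi\,\Phi_{I-L}$ satisfies $\Phi'-\id=O^*(\|D\|^2)$. Choose $\delta$ so small that $\|\Phi'-\id\|\le\|D\|/2$ and $\|G\|,\|L\|\le\|D\|/(8\delta)$.

The map $\Phi'$ again satisfies the hypothesis of the lemma. This is because $\Phi_{I-L}$ and $\Phi_{I-L}^{-*}$ fix every $P_{v,w}$, while $C_{I-G}$ and $C_{I-G}^{-*}$ preserve $\Sym^k_+$. Iterating, we get sequences $G_m$ and $L_m$ such that $\sum\|G_m\|$ and $\sum\|L_m\|$ are at most $\|D\|/(4\delta)\le1/4$. The infinite products of the $I-G_m$ and of the $I-L_m$ thus converge to invertible matrices $S'$ and $T'$, with $\|T'-I\|\le\|D\|/(2\delta)$. In the limit, $C_{S'}\Phi\,\Phi_{T'}=\id$. Take $S=S'^{-1}$ and $T=T'^{-1}$.
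\end{proof}

\subsection{From local to global rigidity}

We now add positive definite matrices that exclude feasible maps far from the maps $C_S$. Krone and Kubjas \cite{KK21} use additional positive rows and columns for the same purpose in the nonnegative setting. The estimate below is a finite and approximate version of Wigner's theorem; see \cite{NPVA23} for related results in quantum self-testing.

Let $\U$ be the union of the following orthonormal bases of $\R^k$:
\begin{itemize}
\item the standard basis;
\item for $i<j$, the standard basis with $e_i,e_j$ replaced by $(e_i\pm e_j)/\sqrt2$;
\item for $0<i<j$, the standard basis with $e_0,e_i,e_j$ replaced by $(e_0+e_i+e_j)/\sqrt3$, $(e_i-e_j)/\sqrt2$ and $(2e_0-e_i-e_j)/\sqrt6$.
\end{itemize}
For $u\in\U$ put $Q_u=uu^T+\varepsilon I$. These matrices are rational and span $\Sym^k$. Their sum over any one of the bases is $\theta I$, where $\theta=1+k\varepsilon$.

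\begin{lemma}\label{lem:global}
For a suitable $\varepsilon=k^{-c}$ the following holds. If $\Phi$ is invertible, and $\Phi(Q_u)$ and $\Phi^{-*}(Q_u)$ are psd for all $u\in\U$, then $\|C_S\Phi-\id\|\le\delta$ for some $S\in\GL(k)$.
\end{lemma}

\begin{proof}
Put $X_u=\Phi(Q_u)$ and $Y_u=\Phi^{-*}(Q_u)$. The matrix $\Phi(I)$ is psd. A vector in its kernel is annihilated by every $X_u$, and these span $\Sym^k$. So $\Phi(I)\succ0$, and after composing with some $C_S$ we may assume $\Phi(I)=I$.

Now $\tr Y_u=\langle\Phi(I),\Phi^{-*}(Q_u)\rangle=\theta$, so $\|Y_u\|\le\theta$. Also $\langle X_u,Y_u\rangle=\|Q_u\|^2\ge1$. Psd matrices have nonnegative inner products, so summing over one basis gives $\sum\|X_u\|^2\le\|\sum X_u\|^2=k\theta^2$. Hence
\[
\sum\|X_u-Y_u\|^2\le2k(\theta^2-1)=O^*(\varepsilon).
\]
In particular $\|Y_u\|^2=1+O^*(\varepsilon^{1/2})$. The eigenvalues of $Y_u$ are nonnegative with sum $\theta$, and the largest is at least $\|Y_u\|^2/\theta$. If $\hat u$ is a corresponding unit eigenvector, then both $X_u$ and $Y_u$ equal $\hat u\hat u^T+O^*(\varepsilon^{1/2})$. From $\langle X_u,Y_v\rangle=\langle Q_u,Q_v\rangle$ we obtain
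\begin{equation}\label{eq:wigner}
|\hat u^T\hat v|=|u^Tv|+O^*(\varepsilon^{1/4})\qquad\text{for }u,v\in\U .
\end{equation}

In the rest of the proof, $\approx$ means equality up to $O^*(\varepsilon^{1/4})$. By \eqref{eq:wigner} the Gram matrix of the vectors $\hat e_i$ is $\approx I$. Using the polar decomposition, we compose $\Phi$ with an orthogonal $C_S$ so that $\hat e_i\approx e_i$. Then $\Phi(E_i)\approx E_i$. For $u=(e_i+e_j)/\sqrt2$, equation \eqref{eq:wigner} gives $\hat u\approx(\pm e_i\pm e_j)/\sqrt2$. Since $F_{ij}=2uu^T-E_i-E_j$, we get $\Phi(F_{ij})\approx s_{ij}F_{ij}$ with $s_{ij}=\pm1$.

Composing with $C_S$ for a diagonal sign matrix $S$, we arrange that $s_{0j}=1$ for all $j$. Suppose that $s_{ij}=-1$ for some $0<i<j$. For $u=(e_0+e_i+e_j)/\sqrt3$ and $z=e_0-e_i-e_j$ we would have $z^TX_uz\approx-1$. This is impossible when $c$ is large. So all signs are $+1$ and $\Phi\approx\id$. Taking $c$ large enough makes the error at most $\delta$.
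\end{proof}

\begin{definition}
The \emph{frame} $\F$ is the family consisting of the $P_{v,w}$ for $(v,w)\in\Omega$ and the $Q_u$ for $u\in\U$.
\end{definition}

The frame spans $\Sym^k$ and has $O^*(1)$ members, all psd of corank at most one. Lemmas~\ref{lem:local} and~\ref{lem:global} give the main result of this section.

\begin{proposition}\label{prop:frame}
Every map that is feasible for $(\F,\F)$ has the form $C_S\Phi_T$ with $S\in\GL(k)$ and $T\in\GL(r)$.
\end{proposition}

\section{Universality in $\M^{p\times q}_{N,k}$}\label{sec:universality}

We now restrict the matrix $T$ that the frame leaves free. Section~\ref{sec:linear} imposes linear inequalities on $T$ and $T^{-1}$. Section~\ref{sec:quadratic} uses them to encode quadratic inequalities, and Section~\ref{sec:complexes} encodes simplicial complexes.

\subsection{Linear constraints}\label{sec:linear}

Let $r\ge1$. For $1\le s\le r$, $a\in\R^r$ and $b\in\R$, we call
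\[
(Ta)_s\ge b\quad\text{a \emph{row constraint}},\qquad (T^{-T}a)_s\ge b\quad\text{a \emph{column constraint}}.
\]
These are arbitrary affine inequalities on one row of $T$, or on one column of $T^{-1}$. An equation counts as two constraints. Put $\eta=\varepsilon/3$.

\begin{proposition}\label{prop:linear}
Consider finitely many row and column constraints whose solution set $\T\subseteq\GL(r)$ lies in the ball $\|T-I\|\le\eta$. There are families $\A$ and $\B$, obtained from $\F$ by adding one matrix for each row constraint and each column constraint respectively, with the following properties.
\begin{enumerate}
\item The matrix $M(\A,\B)$ has positive entries and rank $N$.
\item The feasible maps are exactly the maps $C_S\Phi_T$ with $S\in\GL(k)$ and $T\in\T$.
\item For $T\in\T$, the $1$-infinitesimal motions of the factorization given by $\Phi_T$ are exactly the maps $\ell_G+D_{\dot TT^{-1}}$, where $\dot T$ satisfies the linearizations at $T$ of the constraints that are tight at $T$.
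\end{enumerate}
\end{proposition}

\begin{proof}
Scale each constraint so that $\|a\|,|b|\le\lambda$, where $\lambda\le1/4$ is fixed below. For a constraint with data $(s,a,b)$ we add the matrix
\[
R_{s,a,b}=I+\frac{1-b}{1+b}E_0+F_{0,2s-1}+F_{0,2s}+\sum_{t=1}^ra_tF_t .
\]
Put $\beta=(Ta)_s$. The matrix $\Phi_T(R_{s,a,b})$ is block diagonal. Its block on the coordinates $0,2s-1,2s$ and its blocks on the free pairs with index $t\ne s$ are
\[
\begin{pmatrix}\frac{2}{1+b}&1&1\\1&1&\beta\\1&\beta&1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&(Ta)_t\\(Ta)_t&1\end{pmatrix}.
\]
On the remaining coordinates it is the identity. For $w=-(1+b)e_0+e_{2s-1}+e_{2s}$ we have
\begin{equation}\label{eq:slack}
w^T\Phi_T(R_{s,a,b})w=2(\beta-b).
\end{equation}
So for every $T$, the condition $\Phi_T(R_{s,a,b})\succeq0$ implies $\beta\ge b$.

Conversely, suppose that $\beta\ge b$ and $\|Ta\|<1$. The $2\times2$ blocks are then positive definite. The $3\times3$ block is orthogonally similar to
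\[
\begin{pmatrix}\frac{2}{1+b}&\sqrt2\\ \sqrt2&1+\beta\end{pmatrix}\oplus(1-\beta),
\]
whose first summand has determinant $2(\beta-b)/(1+b)$. Hence $\Phi_T(R_{s,a,b})$ is positive definite if $\beta>b$, and it is psd with kernel $\R w$ if $\beta=b$. The same statements hold for column constraints, with $T^{-T}$ in place of $T$.

(1) The rank is $N$ because $\F$ spans. The members of $\F$ and the matrices $R_{s,0,0}$ are psd of corank at most one, so their inner products are positive by Lemma~\ref{lem:positive}. Their entries are rational, of size $O^*(1)$, with a common denominator $O^*(1)$. So these inner products are at least $k^{-c'}$ for an absolute $c'$. Since $R_{s,a,b}-R_{s,0,0}=O^*(\lambda)$, a suitable $\lambda=k^{-c}$ makes every entry of $M(\A,\B)$ positive.

(2) By Proposition~\ref{prop:frame} a feasible map has the form $C_S\Phi_T$, and then $T\in\T$ by \eqref{eq:slack}. Conversely, let $T\in\T$. Both $\Phi_T$ and $\Phi_T^{-*}$ fix the matrices $P_{v,w}$. Both are within $2\eta<\varepsilon$ of the identity and fix $I$, so they map each $Q_u$ to a positive definite matrix. The matrices $R_{s,a,b}$ were treated above, since $\|Ta\|,\|T^{-T}a\|\le2\lambda<1$.

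(3) We use Lemma~\ref{lem:corank}. The factors $P_{v,w}$ impose \eqref{eq:pins} with $\sigma=0$. By Lemma~\ref{lem:pins} this forces $D=\ell_G+D_L$, and all such maps satisfy it. The only other singular factors come from tight constraints. A tight row constraint imposes $(LTa)_s\ge0$, and a tight column constraint imposes $(-L^TT^{-T}a)_s\ge0$. Put $\dot T=LT$. The derivative of $T^{-T}$ in the direction $\dot T$ is $-L^TT^{-T}$, so these are the linearized constraints.
\end{proof}

\subsection{Quadratic constraints}\label{sec:quadratic}

Split the variables $x_1,\dots,x_n$ into $g$ groups of size $h$. We call a polynomial of degree at most two \emph{adapted} if there is one group that contains a variable of each of its quadratic monomials. When $g=1$, every polynomial of degree at most two is adapted.

\begin{theorem}\label{thm:quadratic}
Let $f_1,\dots,f_m\in\Q[x_1,\dots,x_n]$ be adapted. Suppose that
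\[
X=\{x\in\R^n: f_1(x)\ge0,\dots,f_m(x)\ge0\}
\]
lies in $[-\rho,\rho]^n$ for a given positive integer $\rho$. For every $k\ge2n(h+2)+2g+3$ one can construct, in time polynomial in $k$ and the size of the input, a matrix $M$ with positive integer entries and rank $N$ that has the following properties.
\begin{enumerate}
\item There are polynomial maps $\varphi:X\to\SF(M)$ and $\psi:\SF(M)\to X$ with rational coefficients, where $\psi$ is $\GL(k)$-invariant, that induce mutually inverse homeomorphisms between $X$ and $\SF(M)/\GL(k)$.
\item For $x\in X$, the cone of $1$-infinitesimal motions of $\varphi(x)$, modulo the $1$-trivial motions, is linearly isomorphic to
\[
\{\xi\in\R^n:\nabla f_l(x)^T\xi\ge0\text{ whenever }f_l(x)=0\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $r=n(h+2)+g+1$, so that $k\ge2r+1$. After rescaling the variables we may assume $X\subseteq[-\eta/r,\eta/r]^n$. Let $x_j$ be the variable in position $\nu(j)\in\{1,\dots,h\}$ of the group $\mu(j)\in\{1,\dots,g\}$.

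We use the classical fact that inverting a unipotent matrix computes products. Index the rows and columns of $T$ by the $r$ vertices
\[
(i,\nu)\ \ (1\le i\le n,\ 0\le\nu\le h),\qquad o_1,\dots,o_n,\qquad z_0,\dots,z_g
\]
of the directed graph with arcs
\[
(i,\nu)\to z_0,\qquad (i,0)\to z_\mu\ \ (\mu\ge1),\qquad (i,\nu(j))\to o_j,\qquad o_j\to z_{\mu(j)},
\]
for all values of the indices. Let $W$ be its adjacency matrix.

First we require $T=I-\diag(y)W$ for some vector $y$. This confines each row of $T$ separately to an affine subspace, so it is a system of row constraints. The graph has no path of length three. Hence
\[
T^{-1}=I+\diag(y)W+(\diag(y)W)^2 .
\]
Counting paths, we find for $\mu\ge1$ that
\begin{align*}
(T^{-1})_{(i,\nu),z_0}&=y_{(i,\nu)}, & (T^{-1})_{(i,0),z_\mu}&=y_{(i,0)},\\
(T^{-1})_{o_j,z_{\mu(j)}}&=y_{o_j}, & (T^{-1})_{(i,\nu(j)),z_{\mu(j)}}&=y_{(i,\nu(j))}\,y_{o_j}.
\end{align*}
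By constraints on the column $z_0$ we require that $y_{(i,\nu)}$ be independent of $\nu$, and we call the common value $x_i$. By constraints on the column $z_{\mu(j)}$ we require $y_{o_j}=y_{(j,0)}$. The solutions so far form an affine space of matrices $T(x)$, parametrized injectively by $x\in\R^n$.

For $\mu\ge1$, the column $z_\mu$ of $T(x)^{-1}$ contains every $x_i$ and every product $x_ix_j$ with $\mu(j)=\mu$. Since $f_l$ is adapted, the inequality $f_l(x)\ge0$ can be written as a single column constraint. After adding these $m$ constraints, the solution set is $\T=\{T(x):x\in X\}$. For $x\in X$ we have $\|T(x)-I\|\le r\max_i|x_i|\le\eta$.

Apply Proposition~\ref{prop:linear}, and multiply each member of $\A$ and $\B$ by a positive integer to clear its denominators. This does not change the feasible maps or the motions. Let $M=M(\A,\B)$. All steps are explicit and take polynomial time.

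Let $\varphi(x)$ be the factorization given by $\Phi_{T(x)}$. It is polynomial in $x$, because $T(x)$ and $T(x)^{-1}$ are. Its image meets every orbit by Proposition~\ref{prop:linear}(2). Each of the four matrices in \eqref{eq:invariant} is a fixed rational linear combination of the row factors or of the column factors. So \eqref{eq:invariant}, together with $x_i=-T_{(i,0),z_0}$, defines an invariant polynomial map $\psi$ with $\psi(\varphi(x))=x$. This proves (1).

The row equations are linear in $T$, and on their solution set the column equations are linear in $y$. Their linearizations therefore say that $\dot T$ is the derivative of $T(x)$ in some direction $\xi$. By the chain rule, the linearization of the constraint for $f_l$ then reads $\nabla f_l(x)^T\xi\ge0$. Finally, $\ell_G=D_L$ implies $\ell_G(E_i)=0$ for all $i$, so $G=0$ and $L=0$. Now (2) follows from Proposition~\ref{prop:linear}(3) and Corollary~\ref{cor:trivial}.
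\end{proof}

\begin{remark}\label{rmk:construction}
We record three features of the construction.
\begin{enumerate}
\item Each inequality $f_l\ge0$ contributes one column of $M$. Deleting this column gives the matrix for the system without $f_l$, provided that its solution set still lies in $[-\rho,\rho]^n$.
\item If $\rho$ and the integer coefficients of the $f_l$ are bounded by an absolute constant, then the entries of $\A$, $\B$ and $M$ are integers of size $O^*(1)$.
\item The construction also applies to polynomials with real coefficients, if we omit the clearing of denominators. It then gives a positive real matrix.
\end{enumerate}
\end{remark}

\subsection{Simplicial complexes}\label{sec:complexes}

The size $k$ in Theorem~\ref{thm:quadratic} does not depend on the number of inequalities. This allows us to describe a complex with any number of vertices by a fixed number of variables.

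\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $X$ is homeomorphic to a finite simplicial complex of dimension $d$ \cite[Theorem 9.2.1]{BCR98}. Let $\Delta$ be its barycentric subdivision. Color each vertex of $\Delta$ by the dimension of the face it represents. Adjacent vertices have different colors, and a set of vertices is a face of $\Delta$ if and only if its members are pairwise adjacent. Label the vertices of color $i$ by $1,\dots,m_i$.

For each color $i\in\{0,\dots,d\}$ take a group of three variables $(t_i,u_i,v_i)$. We impose
\[
(t_i,u_i,v_i)\in\operatorname{cone}\{(1,a,a^2):a=1,\dots,m_i\},\qquad u_i^2=t_iv_i,\qquad t_0+\dots+t_d=1 .
\]
The first condition is a finite system of rational linear inequalities. By the equality case of the Cauchy--Schwarz inequality, the first two conditions together say that
\[
(t_i,u_i,v_i)=t_i(1,a_i,a_i^2)\qquad\text{with } t_i\ge0,\ a_i\in\{1,\dots,m_i\}.
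\]
For each nonadjacent pair consisting of a vertex $a$ of color $i$ and a vertex $b$ of color $j\ne i$, we also impose
\[
t_j(v_i-2au_i+a^2t_i)+t_i(v_j-2bu_j+b^2t_j)-t_it_j\ge0 .
\]
The left side equals $t_it_j\bigl((a_i-a)^2+(a_j-b)^2-1\bigr)$. It is negative exactly when $t_i,t_j>0$, $a_i=a$ and $a_j=b$. So these inequalities say that the vertices $a_i$ with $t_i>0$ form a face of $\Delta$.

Send the vertex $a$ of color $i$ to the point with $(1,a,a^2)$ in group $i$ and zeros elsewhere, and extend affinely on each simplex. This is a continuous bijection from $\Delta$ onto the solution set, hence a homeomorphism. All the polynomials above are adapted. Theorem~\ref{thm:quadratic} applies with $g=d+1$, $h=3$ and $n=3(d+1)$, and then $2n(h+2)+2g+3=32d+35$.
\end{proof}

\begin{remark}\label{rmk:converse}
Theorem~\ref{thm:main} accounts for all homeomorphism types. Indeed, let $M\in\M^{p\times q}_{N,k}$. Every factorization can be normalized continuously so that $\sum_iA_i=I$, and then $\tr B_j=\sum_iM_{ij}$. Thus $\SF(M)/\GL(k)$ is the quotient of a compact semialgebraic set by the orthogonal group. Generators of the ring of invariants map it homeomorphically onto a compact semialgebraic set.
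\end{remark}

\section{Complexity, rigidity and boundaries}\label{sec:consequences}

We now turn to the consequences for the questions that have been answered for $k=2$: how to test for existence and uniqueness, how the notions of rigidity compare, and what the boundary looks like.

\subsection{Deciding existence and uniqueness}

An instance of ETR-INV is a system of equations of the forms $x_i=1$, $x_i+x_j=x_l$ and $x_ix_j=1$. Deciding whether it has a solution in $[1/2,2]^n$ is $\exists\R$-complete \cite{AAM22}. As in \cite{Sch13}, we pass from solvability to rigidity by homogenizing.

\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
We begin with hardness. Let $X\subseteq[1/2,2]^n$ be the solution set of an instance of ETR-INV. Theorem~\ref{thm:quadratic} with $g=1$ gives a positive matrix of rank $N$ that has psd rank $k$ if and only if $X\ne\emptyset$. This proves hardness in (1).

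Next add a variable $x_0$. Replace the equations by $x_i=x_0$, $x_i+x_j=x_l$ and $x_ix_j=x_0^2$, and replace the bounds by $0\le x_0\le1$ and $x_0/2\le x_i\le2x_0$. The new solution set is
\[
X_0=\{0\}\cup\{t(1,x):0<t\le1,\ x\in X\}.
\]
If $X$ is empty, then $X_0=\{0\}$. Otherwise $0$ is not isolated in $X_0$. Apply Theorem~\ref{thm:quadratic} to $X_0$. The factorization $\varphi(0)=(\A,\B)$ is integral, and it is locally rigid if and only if $X=\emptyset$. This proves hardness in (2).

For (3), add the further equation $x_0^2=x_0$. The solution set becomes $\{0\}\cup(\{1\}\times X)$, so $\varphi(0)$ is globally rigid if and only if $X=\emptyset$. The linearized constraints at $0$ include $\xi_0=0$ and $\xi_0/2\le\xi_i\le2\xi_0$, which force $\xi=0$. By Theorem~\ref{thm:quadratic}(2), $\varphi(0)$ is always $1$-infinitesimally rigid. In all three reductions the numbers have polynomial magnitude, by Remark~\ref{rmk:construction}(2).

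It remains to prove membership. For (1), write each factor as $UU^T$ with $U$ an unknown $k\times k$ matrix. For (2) and (3), take the given factorization as $(\A,\B)$. By Proposition~\ref{prop:frame} with $r=0$, an invertible map $\Phi$ is not of the form $C_S$ if and only if $\Phi$ or $\Phi^{-*}$ sends some psd matrix to a matrix that is not psd. This is an existential condition. So there is an existential formula $\chi(t)$ of polynomial size that says: some feasible $\Phi$ is not of the form $C_S$, and the entries of $\Phi-\id$ in a fixed rational basis have sum of squares at most $t$. Global rigidity fails if and only if $\chi(t)$ holds for some $t$. This proves (3).

Local rigidity fails if and only if $\chi(t)$ holds for all $t>0$. The set defined by $\chi$ is empty or a half-line. By effective quantifier elimination \cite[Theorem 14.16]{BPR06}, it is described by univariate integer polynomials whose coefficients have bit size at most exponential in a polynomial of the input size. By Cauchy's root bound, a positive endpoint of this half-line exceeds $t_0=2^{-2^e}$, for a suitable $e$ that is polynomial in the input size. So local rigidity fails if and only if $\chi(t_0)$ holds. The number $t_0$ is defined from $1/2$ by $e$ squarings. This proves (2).
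\end{proof}

\subsection{Rigidity for fixed size}

For positive matrices and $k=2$, the notions of $1$-infinitesimal, local and global rigidity coincide \cite[Section 5.2]{DHKM24}. A frame with a single free pair separates them for every larger size.

\begin{theorem}\label{thm:separation}
For every $k\ge3$ there are positive matrices of rank $N$ with
\begin{itemize}
\item[a)] a size-$k$ psd factorization that is $1$-infinitesimally and locally rigid, but not globally rigid;
\item[b)] a size-$k$ psd factorization that is globally rigid, but not $1$-infinitesimally rigid.
\end{itemize}
\end{theorem}

\begin{proof}
Take $r=1$, so that $T$ and $L$ are scalars. In both examples $(\A,\B)$ is itself a psd factorization with factors of corank at most one. So $M(\A,\B)$ is positive by Lemma~\ref{lem:positive}.

a) Let $\A=\B$ consist of all $P_{v,w}$, the $Q_u$ for which $u$ has at most two nonzero entries, and $I+F_1$. This family spans $\Sym^k$. If $\Phi_T$ is feasible, then $I+TF_1\succeq0$ and $I+T^{-1}F_1\succeq0$, so $T=\pm1$. By Lemma~\ref{lem:local}, every feasible map close enough to the identity is therefore of the form $C_S$. This is local rigidity.

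By Lemmas~\ref{lem:corank} and~\ref{lem:pins}, a $1$-infinitesimal motion has the form $\ell_G+D_L$. The matrix $I+F_1$ has kernel $\R(e_1-e_2)$. As a row factor it imposes $-2L\ge0$, and as a column factor it imposes $-2L\le0$. So $L=0$ and the motion is $1$-trivial.

The map $\Phi_{-1}=\Phi_{-1}^{-*}$ changes the sign of one off-diagonal entry, and it keeps every member of the family psd. By \eqref{eq:invariant} it is not of the form $C_S$. So the factorization is not globally rigid.

b) Let $\B=\F$, and let $\A$ consist of $\F$ and the matrix
\[
A=(e_0-e_1)(e_0-e_1)^T+(e_0-e_1+e_2)(e_0-e_1+e_2)^T+\sum_{l\ge3}E_l .
\]
The kernel of $A$ is spanned by $w=e_0+e_1$, and $\Phi_T(A)=A+(1-T)F_1$. We have $w^T\Phi_T(A)w=0$ and $\Phi_T(A)w=(1-T)e_2$. So $\Phi_T(A)$ is psd only for $T=1$, and Proposition~\ref{prop:frame} gives global rigidity. On the other hand, $w^TD_L(A)w=0$ for every $L$. Hence $D_1$ is a $1$-infinitesimal motion by Lemma~\ref{lem:corank}. It is not $1$-trivial by Corollary~\ref{cor:trivial}.
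\end{proof}

The criterion of \cite[Theorem 1]{DHKM24} certifies uniqueness for $k=2$ on a $3\times3$ submatrix. There is no such bound for larger fixed sizes.

\begin{corollary}\label{cor:witness}
For all $k\ge11$ and $m\ge1$ there is a positive matrix of rank $N$ that has a unique size-$k$ psd factorization, while no submatrix of rank $N$ with fewer than $m$ columns has one.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:quadratic} with $n=g=h=1$ to the system
\[
0\le x\le m,\qquad x(x-1)\ge0,\qquad (x-l)^2\ge1/2\quad(l=1,\dots,m).
\]
Its only solution is $0$. If the inequality with index $l$ is dropped, then $l$ becomes a second solution. By Remark~\ref{rmk:construction}(1), there are $m$ columns such that deleting any one of them admits a feasible map not of the form $C_S$. A submatrix with fewer than $m$ columns misses one of these columns, so the same map is feasible for it. If the submatrix has rank $N$, Lemma~\ref{lem:feasible} gives two different orbits.
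\end{proof}

\subsection{Boundaries}

Interior and boundary of $\M^{p\times q}_{N,k}$ are taken in the set of $p\times q$ matrices of rank $N$. A positive matrix that has a factorization with positive definite factors is an interior point, and the converse is conjectured in \cite[Section 5.4]{DHKM24}. It follows by perturbing the nested cones, in the spirit of \cite{KRR18}.

\begin{lemma}\label{lem:interior}
Every interior point $M$ of $\M^{p\times q}_{N,k}$ has a size-$k$ psd factorization in which all factors are positive definite.
\end{lemma}

\begin{proof}
Write $M=M(\A,\B)$, and put $\bar A=\sum_iA_i$ and $\bar B=\sum_jB_j$. For small $t>0$ the families $(A_i-t\bar A)$ and $(B_j-t\bar B)$ span $\Sym^k$, and their matrix is close to $M$. So they have a feasible map $\Phi$. The psd matrices $\Phi(A_i-t\bar A)$ span $\Sym^k$, so their sum $(1-pt)\Phi(\bar A)$ is positive definite. Hence $\Phi(A_i)=\Phi(A_i-t\bar A)+t\Phi(\bar A)\succ0$. In the same way $\Phi^{-*}(B_j)\succ0$.
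\end{proof}

For $k=2$, a positive matrix on the boundary has a unique factorization \cite[Section 5.4]{DHKM24}. The closing remark of that paper anticipates that this fails for higher psd rank. It fails for every higher size.

\begin{corollary}
For every $k\ge3$ there is a positive matrix on the boundary of some $\M^{p\times q}_{N,k}$ that has no locally rigid and no $1$-infinitesimally rigid size-$k$ psd factorization.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:linear} with $r=1$ and the constraints $1\le T\le1+\eta$. By part (2) and \eqref{eq:invariant}, the quotient $\SF(M)/\GL(k)$ is a segment. By part (3), the factorization given by any $\Phi_T$ has a nontrivial motion. The same holds throughout its orbit, because conjugation by $C_S$ preserves both the conditions in Lemma~\ref{lem:corank} and the set of maps $\ell_G$. Every factorization contains the singular factors $C_S(P_{v,w})$, so $M$ is on the boundary by Lemma~\ref{lem:interior}.
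\end{proof}

Finally, the sets $\M^{p\times q}_{N,k}$ are themselves universal: every compact semialgebraic set appears among their slices.

\begin{corollary}
Let $Y\subseteq[-1,1]^m$ be compact and semialgebraic. There are $k$ and an injective affine map $y\mapsto M(y)$ such that, for every $y\in[-1,1]^m$, the matrix $M(y)$ is positive of rank $N$, and it has psd rank $k$ if and only if $y\in Y$.
\end{corollary}

\begin{proof}
The set $Y$ is a finite union of sets $\{y: f_{lj}(y)\ge0\text{ for all }j\}$, where the $f_{lj}$ are polynomials \cite[Theorem 2.7.2]{BCR98}. Introduce variables $s_l$ with $s_l^2=s_l$, $\sum_ls_l=1$ and $s_lf_{lj}\ge0$. Introduce further variables for monomials to lower all degrees to two. This writes $Y$ as the projection onto the first $m$ coordinates of a compact set defined by quadratic inequalities.

Form the constraints for this set as in the proof of Theorem~\ref{thm:quadratic}, with $g=1$ and real coefficients. Let $\tau$ be the factor by which the variables were rescaled there. For $1\le i\le m$ add the equation
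\[
(T^{-1})_{(i,0),z_0}-\tau y_i\,(T^{-1})_{z_0,z_0}=0 ,
\]
which fixes the $i$th coordinate at $y_i$. These are column constraints with $b=0$ and with $a$ depending affinely on $y$. They can be scaled by a factor that is independent of $y\in[-1,1]^m$. The corresponding matrices $R_{s,a,0}$ then depend affinely and injectively on $y$, and so does $M(\A,\B)$. Proposition~\ref{prop:linear} gives the remaining claims.
\end{proof}

We have not determined the best size in Theorem~\ref{thm:main}. The quotient $\SF(M)/\GL(k)$ has dimension at most $N^2-k^2$, so a set of dimension $d$ requires $k$ of order at least $d^{1/4}$.

\begin{question}
What is the least $k$ for which every compact semialgebraic set of dimension $d$ is homeomorphic to $\SF(M)/\GL(k)$ for a matrix $M$ of rank $\binom{k+1}{2}$? Does every finite graph occur for $k=3$?
\end{question}

\end{document}
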